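\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator*{\Res}{Res}

\title{Exact Three Point Functions of All Spins\\ in Minimal Model Holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the three point function of two basic primaries and a current of arbitrary spin in the $W_N$ minimal model, exactly in $N$ and the level $k$. The main step is a closed formula, in the plane partition basis, for the current that is orthogonal to all composite fields. The result proves a relation conjectured by Ahn and Kim, and its 't~Hooft limit is the tree level amplitude of Vasiliev's theory in $AdS_3$. We also obtain the $1/N$ correction in closed form for every spin. Exact results were previously available up to spin 5, and $1/N$ corrections up to spin 8.
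\end{abstract}

\tableofcontents

\section{Introduction}

A holographic duality whose boundary theory is solvable at finite $N$ determines quantum gravitational amplitudes to all loop orders, provided one can identify the operators dual to the elementary bulk fields. The conjecture of Gaberdiel and Gopakumar \cite{GG} is of this kind. It relates higher spin gravity with scalar matter in $AdS_3$ \cite{PV} to the $W_N$ minimal model $SU(N)_k\times SU(N)_1/SU(N)_{k+1}$, with 't~Hooft coupling $\lambda=N/(N+k)$. The simplest interaction is that of two scalars with a spin $s$ gauge field. On the boundary it is measured by
\begin{equation}\label{defC}
\langle\overline\cO_\pm(z_1)\cO_\pm(z_2)J^{(s)}(z_3)\rangle
=C^{(s)}_\pm\Big(\frac{z_{12}}{z_{13}z_{23}}\Big)^{s}\langle\overline\cO_\pm(z_1)\cO_\pm(z_2)\rangle ,
\end{equation}
where $\cO_+=(\Box;0)$, $\cO_-=(0;\Box)$, and $\langle J^{(s)}(z)J^{(s)}(0)\rangle=z^{-2s}$.

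Chang and Yin \cite{CY} computed $C_\pm^{(s)}$ at tree level in the bulk at $\lambda=1/2$, and matched it with the coset for $s=2,3$. Ammon, Kraus and Perlmutter \cite{AKP} extended the tree level result to all $\lambda$, and reproduced it assuming $W_\infty[\lambda]$ symmetry on the boundary. Beyond leading order, progress has been made one spin at a time. Explicit constructions of the coset currents give exact answers for $s\le5$ \cite{Ahn,AK}; see also \cite{triality}. From these, Ahn and Kim \cite{AK} conjectured the ratio $C_+^{(s)}/C_-^{(s)}$ for general $s$. Hikida and Uetoko \cite{HU} extracted the $1/N$ corrections for $s\le8$ from the scalar four point functions of \cite{PR}. Recently, Gaiotto and Zeng \cite{GZ} gave a topological string description of the model, and proposed an exact holographic match of its meson correlators on the sphere.

The difficulty at general spin lies in the current itself. From $s=6$ on there are composite Virasoro primaries, such as $J^{(3)}J^{(3)}+\cdots$, and a scalar four point function only fixes a sum over all primaries of a given weight. The state of a single gauge field must be orthogonal to all multi-particle states. We therefore define $J^{(s)}$ as \emph{the field of weight $s$ that is orthogonal to all derivatives and to all normal ordered products of currents of lower spin}. This agrees with the currents of \cite{Ahn,AK,HU}, and it is the definition of a single particle operator used in ${\cal N}=4$ super Yang--Mills theory \cite{SPO}. Applying it directly requires inverting a Gram matrix whose size grows faster than any power of $s$.

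The goal of this paper is to solve this problem for all spins. Let $p=N+k$, and let $2\le s\le N$ and $s<(k+1)(k+2)$. We will show that
\begin{equation}\label{ratio}
\frac{C_+^{(s)}}{C_-^{(s)}}=(-1)^s\,Q_s,\qquad
Q_s\equiv\frac{p+1}{p}\prod_{n=1}^{s-1}\frac{n(p+1)+N}{np-N},
\end{equation}
which is the conjecture of \cite{AK}, and that
\begin{equation}\label{main}
\big(C_\pm^{(s)}\big)^2=\frac{(s-1)!^2}{(2s-2)!}\;\frac{Q_s^{\pm1}}{N R_s}\,\prod_{n=1}^{s-1}\Big(1-\frac nN\Big).
\end{equation}
Here $R_s$ is a rational function of $N$ and $k$, given by (\ref{weight}), (\ref{Z}) and (\ref{R}) as an explicit finite sum over plane partitions with $s$ boxes. At fixed $0<\lambda<1$ we find
\begin{equation}\label{rho}
R_s=1+\frac{\rho_s(\lambda)}{N}+O(N^{-2}),\qquad
\rho_s(\lambda)=\sum_{j=1}^{\lfloor s/2\rfloor-1}\frac{(-1)^{j+1}j^2A_{s,j}}{j^2-\lambda^2},
\end{equation}
where
\begin{equation}\label{A}
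A_{s,j}=\binom{2s-2}{s-1-j}^{-1}\sum_{r=j+1}^{s-j-1}\binom sr^2\binom{2r-2}{r-1-j}\binom{2s-2r-2}{s-r-1-j}.
\end{equation}
All our computations are done in the CFT. Their leading term agrees with the bulk amplitudes of \cite{CY,AKP}, and the remaining terms are predictions for loops in the bulk.

In section 2 we review the free field and plane partition descriptions of the $W_N$ algebra. In section 3 we construct the currents and find their norms. The three point functions are computed in section 4, together with an infinite family of exact couplings of three currents. In section 5 we derive the 't~Hooft expansion and compare with known results. We conclude in section 6. Appendices A and B contain details needed in sections 3 and 5, and in Appendix C we evaluate $R_s$ for $s\le6$.

\section{A brief review of $W_N$ and plane partitions}

It is convenient to use the parameters
\begin{equation}
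(h_1,h_2,h_3;\mu)=h_1\,(1,\;p,\;-p-1;\;N),
\end{equation}
whose overall scale is arbitrary. They obey $h_1+h_2+h_3=0$, and we denote the other elementary symmetric polynomials of the $h_I$ by $\sigma_2,\sigma_3$. We also write
\begin{equation}
\alpha=h_2,\qquad \beta=-h_3,\qquad g=\frac1{\alpha\beta},\qquad \kappa=Ng=-\frac{\mu}{\sigma_3}.
\end{equation}
The central charge is $c=\prod_I(\mu-h_I)/\sigma_3$.

We work at generic $k$. This is sufficient, for the following reason. At positive integer $k$ the coset algebra is the simple quotient of $W_N$ \cite{ACL}, and its first null vector has weight $(k+1)(k+2)$, as one reads off from the vacuum character \cite{BS}. Below this weight the inner product is positive definite. Hence $J^{(s)}$ and $C^{(s)}_\pm$ are continuous in $k$ at the integer point.

\subsection{The free field realization}

Take $N$ free bosons with modes
\begin{equation}
b^i_{-n}=g\,t^i_n,\qquad b^i_n=n\,\partial^i_n,\qquad \partial^i_n\equiv\partial/\partial t^i_n\qquad(n\ge1),
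\end{equation}
acting on polynomials in the $t_n^i$. The Miura transformation \cite{BS} defines a subalgebra $V=\bigoplus_sV_s$, whose screening charges have momenta $(\epsilon_i-\epsilon_{i+1})/h_2$ and $(\epsilon_i-\epsilon_{i+1})/h_3$. It is freely generated by fields $U_1,\dots,U_N$. Up to terms with derivatives, $U_r$ is the $r$-th elementary symmetric polynomial in the currents $b^i(z)$. The algebra $V$ is the product of $W_N$ with the algebra of the auxiliary $U(1)$ current $J=\sum_ib^i$, which has level $\kappa$. Up to a $U(1)$ factor, the chiral parts of $\cO_+$ and $\cO_-$ are the exponentials with momenta $-\epsilon_1/h_2$ and $-\epsilon_1/h_3$.

We will need the Calogero--Sutherland type operator
\begin{equation}\label{H}
\begin{aligned}
H={}&\frac12\sum_i\sum_{m,n\ge1}\Big[(m+n)\,t^i_mt^i_n\partial^i_{m+n}+\frac{mn}{g}\,t^i_{m+n}\partial^i_m\partial^i_n\Big]\\
&+h_1\sum_i\sum_{n\ge1}n\Big(i-\frac{n+1}2\Big)t^i_n\partial^i_n-h_1\sum_{i<j}\sum_{n\ge1}n^2\,t^j_n\partial^i_n .
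\end{aligned}
\end{equation}
It obeys $[H,J_{-1}]=\sum_{i,n} n\,t^i_{n+1}\partial^i_n=L_{-1}$.

\subsection{The plane partition basis}

Let $M$ be the vector space with a basis $|\pi\rangle$ labelled by plane partitions. A box at $(n_1,n_2,n_3)\in\mathbb Z_{\ge0}^3$ has content $\chi=\sum_In_Ih_I$. The operator $P_m$ multiplies $|\pi\rangle$ by $\sum_{\Box\in\pi}\chi_\Box^m$, so that $P_0$ counts boxes. Given a parameter $\nu$, define diagonal operators $\psi_j$ by their eigenvalues,
\begin{equation}\label{psi}
1+\sigma_3\sum_{j\ge0}\frac{\psi_j}{u^{j+1}}=\psi_\pi(u)\equiv\frac{u-\nu}{u}\prod_{\Box\in\pi}S(u-\chi_\Box),\qquad
S(u)=\prod_{I=1}^3\frac{u+h_I}{u-h_I}.
\end{equation}
In particular $\psi_0=x\equiv-\nu/\sigma_3$, $\psi_1=0$ and $\psi_2=2P_0$.

We use the following facts about the affine Yangian of $\mathfrak{gl}_1$. The first three describe its MacMahon module \cite{FJMM,Tsym,Pro}. Our $f_j$ differ by a sign from those of \cite{Pro}, and the basis is scaled so that the $e_j$ do not depend on $\nu$. The fourth fact is from \cite{SV,MO}; see \cite{Pro,GGLP} for the dictionary.
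\begin{itemize}
\item[(i)] There are operators $e_j$ and $f_j$, $j\ge0$, which add and remove a box, and
\begin{equation}\label{comm}
[P_m,e_j]=e_{j+m},\qquad[P_m,f_j]=-f_{j+m},\qquad[f_i,e_j]=\psi_{i+j}.
\end{equation}
\item[(ii)] The $e_j$ are independent of $\nu$. The $f_j$ are their adjoints for a symmetric form $\langle\,,\rangle_\nu$, with $\langle0|0\rangle_\nu=1$, in which the $|\pi\rangle$ are orthogonal. The norm of $|\pi\rangle$ is $\prod_{\Box\in\pi}(\chi_\Box-\nu)$ times a nonzero factor independent of $\nu$.
\item[(iii)] Write $e_0=\sum_\Box e_\Box$, where $e_\Box$ adds the box $\Box$. Acting with $e_\Box$ on $|\pi\rangle$ multiplies the norm by $\sigma_3^{-1}\Res_{u=\chi_\Box}\psi_\pi(u)$. If two boxes can be added in either order, then $e_\Box e_{\Box'}=S(\chi_\Box-\chi_{\Box'})\,e_{\Box'}e_\Box$.
\item[(iv)] At $\nu=\mu$, the quotient of $M$ by its null vectors is $V$. Under this identification $P_0=L_0$, $P_1=H$, $e_0=J_{-1}$, $f_0=J_1$, and $\langle\,,\rangle_\mu$ is the inner product of the CFT.
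\end{itemize}
Here and below, the norm of $v$ means $\langle v,v\rangle$. A box of content $Nh_1$ first occurs in a plane partition with $N+1$ boxes, so $V_s=M_s$ for $s\le N$.

Decompose
\begin{equation}
J_{-1}^s\vac=e_0^s\vac=\sum_{|\pi|=s}v_\pi,\qquad v_\pi\propto|\pi\rangle,\qquad m_\nu(\pi)\equiv\langle v_\pi,v_\pi\rangle_\nu .
\end{equation}
The weights $m_\nu(\pi)$ follow from (iii). Fix one order in which the boxes of $\pi$ can be added, with contents $\chi_1,\dots,\chi_s$. The vector $v_\pi$ is a sum over all allowed orders $T$, and each of these is related to the fixed one by exchanging consecutive boxes. Therefore
\begin{equation}\label{weight}
m_\nu(\pi)=\Bigg[\sum_T\prod_{\substack{i<j\\ j\text{ precedes }i\text{ in }T}}\!\!S(\chi_i-\chi_j)\Bigg]^2\;
\prod_{i=1}^s\frac1{\sigma_3}\Res_{u=\chi_i}\Bigg[\frac{u-\nu}{u}\prod_{j<i}S(u-\chi_j)\Bigg].
\end{equation}
For $\nu=h_1$ there is a single boson. Only Young diagrams $Y$ in the plane $n_1=0$ survive, and the corresponding states are Jack polynomials. The expansion of $t_1^s$ in Jack polynomials \cite{Stanley} gives
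\begin{equation}\label{jack}
\frac{m_{h_1}(Y)}{s!^2}=\prod_{\Box\in Y}\frac1{\big((a+1)\alpha+\ell\beta\big)\big(a\alpha+(\ell+1)\beta\big)},
\end{equation}
where $a$ and $\ell$ count the boxes of $Y$ beyond $\Box$ in the directions 2 and 3.

\section{The currents and their two point functions}

\subsection{Composite states}

Fix $2\le s\le N$. Let $\cD_s\subset V_s$ be the span of derivatives and of normal ordered products of fields of positive weight. For $v\in V_s$, define its symbol $[v]$ by setting $t^i_n=0$ for all $n\ge2$. This is a symmetric polynomial of degree $s$ in the variables $t^i\equiv t^i_1$.

The symbol of a derivative vanishes. The symbol of a normal ordered product is the product of the symbols, since a term with a contraction has fewer than $s$ oscillators. All normal ordered monomials of weight $s$ in the $\partial^nU_r$ lie in $\cD_s$, with the exception of $U_s$. Thus $\cD_s$ has codimension one, and $v\in\cD_s$ if and only if $[v]$ is decomposable, meaning that it is a polynomial in symmetric polynomials of lower degree.

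The first three raising operators act on symbols by
\begin{equation}\label{symb}
[e_0v]=g\sum_it^i\,[v],\qquad[e_1v]=0,\qquad[e_2v]=\sum_i(t^i)^2\frac{\partial[v]}{\partial t^i}.
\end{equation}
The first two equations follow from $e_0=J_{-1}$ and $e_1=L_{-1}$. For the third, use $e_2=[H,L_{-1}]$, so that $[e_2v]=[HL_{-1}v]$. On a state with vanishing symbol, the only term of (\ref{H}) that contributes is $\sum_i(t_1^i)^2\partial_2^i$, and $[\partial^i_2L_{-1}v]=\partial[v]/\partial t^i$.

We call a state obtained by acting on $\vac$ with a product of $e_0,e_1,e_2$ a \emph{word}. In Appendix A we show that the words of length $s$ span $V_s$. A derivation preserves decomposability, so by (\ref{symb}) every word other than $e_2^{s-1}e_0\vac$ lies in $\cD_s$. Since $\cD_s$ has codimension one,
\begin{equation}\label{words}
\cD_s=\text{span of the words of length $s$ other than }e_2^{s-1}e_0\vac .
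\end{equation}
The advantage of this description is that it involves only the $e_j$. As a subspace of $M_s$, the space of composite states does not depend on $\nu$.

\subsection{The spin $s$ current}

We may therefore look for the linear form that annihilates $\cD_s$ at any convenient value of $\nu$. The simplest choice is $\nu\to0$, where the level $x$ of the $U(1)$ current vanishes. For $s\ge1$ and $v\in M_s$, let
\begin{equation}\label{phi}
\varphi_s(v)=\lim_{\nu\to0}\frac1x\,\big\langle e_0^s\vac,v\big\rangle_\nu=\lim_{\nu\to0}\frac1x\,\langle0|f_0^s\,v\rangle_\nu .
\end{equation}
The limit exists by (ii), because the box at the origin contributes a factor of $\nu$. From $[f_0,e_0]=x$, $[f_0,e_1]=0$ and $[f_0,e_2]=2P_0$ we find, for $s\ge2$,
\begin{equation}
\varphi_s(e_0v)=0,\qquad\varphi_s(e_1v)=0,\qquad\varphi_s(e_2v)=s(s-1)\,\varphi_{s-1}(v).
\end{equation}
In addition, $\varphi_1(e_0\vac)=1$ and $e_1\vac=e_2\vac=0$. Comparing with (\ref{words}), we obtain
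\begin{equation}\label{phival}
\varphi_s(\cD_s)=0,\qquad\varphi_s\big(e_2^{s-1}e_0\vac\big)=s!\,(s-1)!\,.
\end{equation}

It remains to represent $\varphi_s$ by a state in the physical inner product. This is immediate, since all the forms $\langle\,,\rangle_\nu$ are diagonal in the same basis. Let $\pi'$ denote $\pi$ with the box at the origin removed. By (ii),
\begin{equation}\label{change}
\frac{\langle\pi|\pi\rangle_\nu}{x}=\frac{\langle\pi|\pi\rangle_\mu}{\kappa}\prod_{\Box\in\pi'}\frac{\chi_\Box-\nu}{\chi_\Box-\mu}.
\end{equation}
It follows that the state
\begin{equation}\label{Phi}
\boxed{\;\Phi_s=\sum_{|\pi|=s}\Bigg(\prod_{\Box\in\pi'}\frac{\chi_\Box}{\chi_\Box-\mu}\Bigg)v_\pi\;}
\end{equation}
obeys $\langle\Phi_s,v\rangle_\mu=\kappa\,\varphi_s(v)$ for all $v\in V_s$. By (\ref{phival}), it is nonzero and orthogonal to $\cD_s$. Every state of the form $J_{-n}v$ with $n>0$ lies in $\cD_s$, so the positive modes of $J$ annihilate $\Phi_s$, and $\Phi_s$ belongs to $W_N$. We conclude that $\Phi_s$ is the current $J^{(s)}$, up to normalization. In other words, the spin $s$ current is obtained by acting with a diagonal operator on the $s$-th power of the auxiliary $U(1)$ current.

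The box $(1,1,1)$ has content zero, so only plane partitions that avoid it appear in (\ref{Phi}). These play the role of the hook diagrams in the single particle operators of ${\cal N}=4$ super Yang--Mills theory \cite{Brown,SPO}.

\subsection{The two point function}

The norm of $\Phi_s$ is
\begin{equation}\label{Z}
Z_s=\sum_{|\pi|=s}m_\mu(\pi)\prod_{\Box\in\pi'}\Big(\frac{\chi_\Box}{\chi_\Box-\mu}\Big)^2 ,
\end{equation}
and we fix the sign of the current by $J^{(s)}=\Phi_s/\sqrt{Z_s}$. The function $R_s$ of the introduction is defined by
\begin{equation}\label{R}
Z_s=\kappa\,(2s-2)!\;R_s\prod_{n=1}^{s-1}\frac{-\mu}{(\mu-nh_1)(\mu-nh_2)(\mu-nh_3)} .
\end{equation}
For example, two boxes along the direction $I$ have weight
\begin{equation}
m_\mu=\frac{2\kappa\,(h_I-\mu)}{h_I\prod_{I'\ne I}(h_I-h_{I'})},
\end{equation}
and the sum over $I$ gives $Z_2=2\kappa^2/c$, or $R_2=1$.

The function $Z_s/\kappa$ is homogeneous of degree $-2(s-1)$ in $(h_I,\mu)$. It is symmetric in the $h_I$, which is the triality of \cite{triality}. By (\ref{change}), the contribution of $\pi$ to it depends on $\mu$ only through $\prod_{\Box\in\pi'}(\chi_\Box-\mu)^{-1}$. Boxes of equal content differ by a multiple of $(1,1,1)$, so the contents in a contributing plane partition are distinct. Hence $Z_s/\kappa$ has only simple poles in $\mu$, located at nonzero contents.

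\section{Three point functions}

\subsection{Two scalars and one current}

Let $I=2$ for $\cO_+$ and $I=3$ for $\cO_-$. Place the scalar at $z=1$, its conjugate at infinity, and a state $v$ at the origin. In the free field realization this correlator is computed by the substitution $b^i(z)\to-\delta^{i1}/(h_I(z-1))$. It is therefore the value at $w=1$ of the evaluation map
\begin{equation}
\omega:\quad t^i_n\mapsto\delta^{i1}\eta\,w^n,\qquad\eta=\frac1{gh_I}=h_1+h_I .
\end{equation}

This map is a left eigenvector of $H$. That is an instance of the known relation between degenerate fields and the Calogero--Sutherland model \cite{AMOS,EPSS}, and we can check it directly. The map $\omega$ annihilates all terms of (\ref{H}) that create a boson other than the first. Using $\eta-h_1=h_I$ and $1/g=h_I\eta$, the remaining terms give
\begin{equation}
\begin{aligned}
\omega(Hv)&=\frac{h_I}2\Big[\eta\sum_nn(n-1)w^n\,\omega(\partial^1_nv)+\eta^2\sum_{m,n}mn\,w^{m+n}\,\omega(\partial^1_m\partial^1_nv)\Big]\\
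&=\frac{h_I}{2}\,w^2\frac{d^2}{dw^2}\,\omega(v).
\end{aligned}
\end{equation}
At weight $s$ the eigenvalue is $h_I\,s(s-1)/2$. For generic $k$, the only plane partition with $s$ boxes whose contents add up to this value is the single row along the direction $I$. So $\omega(v_\pi)$ vanishes for every other $\pi$, and at $w=1$
\begin{equation}
\omega(v_{\rm row})=\omega\big(J_{-1}^s\vac\big)=h_I^{-s}.
\end{equation}
Only one term of (\ref{Phi}) contributes to the correlator, and we find
\begin{equation}\label{Cexact}
C^{(s)}_\pm=\frac{(s-1)!}{h_I\sqrt{Z_s}}\prod_{n=1}^{s-1}\frac1{nh_I-\mu}.
\end{equation}
The ratio of the cases $I=2$ and $I=3$ is (\ref{ratio}). Squaring and substituting (\ref{R}) gives (\ref{main}).

\subsection{Three currents}

The same norms determine the coefficient $C_{s,r}$ of $J^{(s+r-2)}$ in the double pole of $J^{(s)}(z)J^{(r)}(0)$, for $s,r\ge2$ and $s+r-2\le N$. Let $u_s=g\sum_i(t^i)^s$. By (\ref{symb}), the symbol of $e_2^{s-1}e_0\vac$ is $(s-1)!\,u_s$. By (\ref{phival}) and $\varphi_s(\Phi_s)=Z_s/\kappa$, the field $\kappa\,s!\,\Phi_s/Z_s$ then has symbol $u_s$, up to decomposable terms. Its norm is $\kappa^2s!^2/Z_s$.

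Only a single contraction contributes to the symbol of the double pole of $v(z)v'(0)$. This symbol is therefore $g^{-1}\sum_i\partial_{t^i}[v]\,\partial_{t^i}[v']$. It is decomposable if either $[v]$ or $[v']$ is, and it equals $sr\,u_{s+r-2}$ for the pair $u_s,u_r$. Normalizing the three currents, we obtain
\begin{equation}\label{JJJ}
C_{s,r}^2=\Big[\frac{(s+r-2)!}{(s-1)!\,(r-1)!}\Big]^2\frac{Z_sZ_r}{\kappa^2Z_{s+r-2}} .
\end{equation}

\section{The 't Hooft expansion}

\subsection{Reduction to a sum over hooks}

In this section we choose the scale $\alpha+\beta=2$, so that $\alpha=1-h_1/2$ and $\beta=1+h_1/2$. The 't~Hooft limit is $h_1\to0$, with $N=\mu/h_1$ and $\lambda=\mu+O(h_1)$.

Rather than expanding (\ref{Z}) term by term, we embed it in the generating function
\begin{equation}\label{tau}
\tau(\nu,\nu')=\sum_\pi\frac{q^{|\pi|}}{|\pi|!^2}\,m_\nu(\pi)\prod_{\Box\in\pi}\frac{\chi_\Box-\nu'}{\chi_\Box-\mu}
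=1+\sum_{i,j\ge1}\tau_{ij}\,x^ix'^{\,j},\qquad x'=-\frac{\nu'}{\sigma_3}.
\end{equation}
By (ii), it is symmetric in $\nu$ and $\nu'$. By (\ref{change}) and $\nu'/\mu=x'/\kappa$, its first coefficient is
\begin{equation}\label{tau11}
\tau_{11}=\frac1{\kappa^2}\sum_{s\ge1}\frac{q^s}{s!^2}Z_s,\qquad Z_1=\kappa .
\end{equation}
In Appendix B.1 we show that, order by order in $q$ and $1/\mu$, the $\tau_{ij}$ are polynomials in $\sigma_2,\sigma_3$ with
\begin{equation}\label{orders}
\tau_{ij}=O\big(\sigma_3^{\max(i,j)}\big),\qquad\tau_{22}=\tfrac12\tau_{11}^2+O(\sigma_3^3).
\end{equation}
Now take $\nu=h_1$ and $\nu'=-h_1$, that is $x=-x'=g$. The terms with $\tau_{12}$ and $\tau_{21}$ cancel, and $\log\tau(h_1,-h_1)=-g^2\tau_{11}+O(h_1^3)$. Equivalently,
\begin{equation}\label{log}
\sum_{s\ge1}\frac{q^s}{s!^2}Z_s=-N^2\log\tau(h_1,-h_1)+O(1/N).
\end{equation}
As explained in Appendix B.1, this also holds at fixed non-integer $\mu$.

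At this special point the sum (\ref{tau}) collapses. The choice $\nu=h_1$ restricts it to the plane $n_1=0$. The choice $\nu'=h_2+h_3$ excludes the box $(0,1,1)$. Only hooks remain, and we label them by their arm and leg lengths $a,\ell$. The arm and leg boxes contribute $n\alpha(n\alpha+h_1)$ and $n\beta(n\beta-h_1)$ to the denominator of (\ref{jack}). The second factor in each cancels against $\chi-\nu'$. This leaves $\tau(h_1,-h_1)=1-\frac1N\sum_{s\ge1}q^sK_s$, with
\begin{equation}\label{K}
K_s=\sum_{a+\ell=s-1}\frac{1}{\big((a+1)\alpha+\ell\beta\big)\big(a\alpha+(\ell+1)\beta\big)}
\prod_{n=1}^a\frac1{n\alpha(n\alpha-\mu)}\prod_{n=1}^\ell\frac1{n\beta(n\beta+\mu)} .
\end{equation}
Equation (\ref{log}) becomes
\begin{equation}\label{ZK}
\frac{Z_s}{s!^2}=NK_s+\frac12\sum_{r=1}^{s-1}K_rK_{s-r}+O(1/N).
\end{equation}

\subsection{Tree level and one loop}

We have $K_1=g=1+O(h_1^2)$. For $s\ge2$ the sum (\ref{K}) is evaluated in Appendix B.2, with the result
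\begin{equation}\label{Kexp}
K_s=\frac{(2s-2)!}{s!^2}\;\frac{1+h_1\mu\,\gamma_s+O(h_1^2)}{\prod_{n=1}^{s-1}(n\alpha-\mu)(n\beta+\mu)},\qquad
\gamma_s=1+\frac1s-\sum_{n=s}^{2s-2}\frac1n .
\end{equation}
Substituting this into (\ref{ZK}) and comparing with (\ref{R}), we find $R_s=1+\rho_s(\lambda)/N+O(N^{-2})$, where
\begin{equation}\label{rho2}
\rho_s=-\binom s2+\gamma_s\lambda^2+\frac12\sum_{r=1}^{s-1}\binom sr^2\frac{\zeta_r\,\zeta_{s-r}}{\zeta_s},\qquad
\zeta_r=\frac{(2r-2)!}{\prod_{n=1}^{r-1}(n^2-\lambda^2)} .
\end{equation}

This expression can be simplified. The expansion of $Z_s/\kappa$ in $1/\mu$ has coefficients polynomial in $\sigma_2,\sigma_3$, by (\ref{tau11}) and (\ref{orders}). By homogeneity, $R_s$ is then a power series in $\sigma_2/\mu^2$ and $\sigma_3/\mu^3$. Since $\sigma_2=-1+O(h_1^2)$, the term of $R_s$ linear in $h_1$ decays as $\mu^{-3}$. Thus $\rho_s$ vanishes as $\lambda\to\infty$, and equals the sum of its polar parts.

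For $1\le j\le r-1$, the residue of $\zeta_r$ at $\lambda=j$ is $(-1)^jj\binom{2r-2}{r-1-j}$. A term of (\ref{rho2}) has a pole at $\lambda=j$ only if both $r$ and $s-r$ exceed $j$. The pole is simple, and the total residue is $\frac12(-1)^jjA_{s,j}$, with $A_{s,j}$ as in (\ref{A}). Since $\rho_s$ is even in $\lambda$, this proves (\ref{rho}).

Expanding the remaining factors of (\ref{main}), we arrive at
\begin{equation}\label{oneloop}
\begin{aligned}
C^{(s)}_\pm={}&\frac{(\pm1)^s}{\sqrt N}\Bigg[\frac{(s-1)!^2}{(2s-2)!}\prod_{n=1}^{s-1}\frac{n\pm\lambda}{n\mp\lambda}\Bigg]^{1/2}\\
&\times\Bigg\{1+\frac1{2N}\Bigg[\pm\lambda\Big(1+\sum_{n=1}^{s-1}\frac n{n+\lambda}\Big)-\binom s2-\rho_s(\lambda)\Bigg]+O(N^{-2})\Bigg\}.
\end{aligned}
\end{equation}

\subsection{Tests and examples}

The first line of (\ref{oneloop}) is the tree level amplitude of \cite{AKP}, written for normalized currents as in eq.~(4.18) of \cite{HU}. At $\lambda=1/2$ the product equals $(2s-1)^{\pm1}$, and we recover the bulk result of \cite{CY} for every spin. Here these expressions follow from the finite $N$ model, with no assumption on the symmetry of its large $N$ limit.

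At the next order, (\ref{rho}) gives $\rho_2=\rho_3=0$ and
\begin{equation}\label{rholow}
\rho_4=\frac{12}{5(1-\lambda^2)},\qquad\rho_5=\frac{100}{7(1-\lambda^2)},\qquad
\rho_6=\frac{1315}{21(1-\lambda^2)}-\frac{40}{3(4-\lambda^2)} .
\end{equation}
With these values (\ref{oneloop}) reproduces eqs.~(4.22), (4.23), (4.25) and (4.30) of \cite{HU}, which were obtained by an unrelated method. The case $s=6$ tests the subtraction of the double trace primary. The first spin not reached in \cite{HU} is $s=9$, for which
\begin{equation}
\rho_9=\frac{2536164}{715(1-\lambda^2)}-\frac{501984}{143(4-\lambda^2)}+\frac{6804}{13(9-\lambda^2)} .
\end{equation}

At finite $N$, we show in Appendix C that
\begin{equation}\label{Rlow}
R_2=R_3=1,\qquad R_4=\frac{5c+22}{5(c+2)},\qquad R_5=\frac{7c+114}{7(c+2)} .
\end{equation}
Equation (\ref{JJJ}) then gives
\begin{equation}
C_{3,3}^2=\frac{144\,(c+2)}{c\,(5c+22)}\prod_{I=1}^3\frac{\mu-3h_I}{\mu-2h_I}.
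\end{equation}
This is $9/(4c)$ times the known structure constant $(C_{33}^4)^2$, eq.~(3.13) of \cite{AK}. The factor accounts for the norm $c/s$ of the currents used there.

The first new exact case is $s=6$. In terms of $\hat c=c+1$ and $\xi=N^3/(p(p+1))$, it reads
\begin{equation}\label{R6}
R_6=1+\frac{1660\hat c^3+2468\hat c^2-3032\hat c+1440+\xi\,(1315\hat c^2+2170\hat c-18285)}{7(\hat c+1)\big(4\hat c^3+3\xi(\hat c^2-9)\big)} .
\end{equation}
One expects $R_6$ to vanish where composite states become null. Continued to $N=3$, where $\xi=9(3-\hat c)/8$, its numerator is proportional to $(5c-4)(c+23)(7c+114)(c+24)$. The first three factors are indeed those of the $W_3$ minimal models $(4,5)$, $(3,8)$ and $(3,7)$, whose first null vectors have weights $6$, $6$ and $5$.

\section{Concluding remarks}

We have constructed the single particle currents of the $W_N$ algebra for all spins, and computed their couplings to the basic primaries at finite $N$ and $k$. The construction rests on two properties of the plane partition basis. The space of composite states is independent of the parameter $\nu$, and a change of $\nu$ rescales the inner product diagonally.

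We have not computed any loop diagram in the bulk. If the duality holds, either for the full model \cite{GG} or for the subsectors proposed in \cite{CY}, then (\ref{oneloop}) is the one-loop cubic amplitude and (\ref{main}) is its completion to all orders. In the Wilson line approach of \cite{HU2}, these three point functions serve as renormalization conditions, and they are now available for the whole tower of spins. A direct bulk derivation of (\ref{rho}) would be a sharp test. The second term of (\ref{ZK}), which is a sum over pairs of spins adding up to $s$, may be a useful guide.

Two problems remain on the boundary. Equation (\ref{Z}) determines every order in $1/N$ for any given spin, but we have reduced it to binomial sums only through one loop. It would also be interesting to find the analogue of (\ref{Phi}) for the even spin algebra of the orthogonal coset.

\appendix

\section{The words span the vacuum module}

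Fix $g$. By (\ref{H}) and $e_{j+1}=[H,e_j]$, the words are polynomials in the $t^i_n$ whose coefficients are polynomials in $h_1$. The dimension of their span at generic $h_1$ is at least its value at $h_1=0$. It is therefore enough to show that, at $h_1=0$, the words of length $s$ span a space of dimension $\dim V_s$.

At $h_1=0$ we may set $g=1$. Then $H$ is a sum of $N$ cut-and-join operators. In terms of $N$ complex fermions, $e_j$ is the $U(N)$ invariant bilinear associated with the one-particle operator $zD^j$, where $D=z\partial_z+\text{const}$. We have
\begin{equation}
[zD^j,z^nD^m]=(jn-m)\,z^{n+1}D^{m+j-1}+\text{lower powers of }D .
\end{equation}
Taking $j=1,2$ and using induction on $n$, we see that the Lie algebra generated by $e_0,e_1,e_2$ contains all $z^nD^m$ with $0\le m\le n-1$.

Now consider the Lie algebra of all $z^nP(D)$, with $n\ge1$ and $P$ a polynomial. Such an operator annihilates the vacuum when $P$ vanishes on the $n$ highest filled levels. So the $z^nD^m$ with $m\le n-1$ span a complement to the annihilator. By the Poincar\'e--Birkhoff--Witt theorem, their products applied to $\vac$ span the whole module generated by the invariant bilinears. By \cite{FKRW}, this module is the $W$-algebra of $\mathfrak{gl}_N$ at central charge $N$, which is freely generated in spins $1,\dots,N$. It has the same character as $V$, as required.

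\section{Details of the 't Hooft expansion}

\subsection{Properties of the generating function}

Since $S(u)=(u^3+\sigma_2u+\sigma_3)/(u^3+\sigma_2u-\sigma_3)$, equation (\ref{psi}) expresses each $\psi_j$ as a polynomial in $x,\sigma_2,\sigma_3$ and the $P_m$. Conversely, $P_m$ is a polynomial in $\sigma_2,\sigma_3$ and $\psi_0,\dots,\psi_{m+2}$. We can write
\begin{equation}\label{tauop}
\tau=\langle0|\,e^{f_0}\,q^{P_0}\prod_\Box\frac{\chi_\Box-\nu'}{\chi_\Box-\mu}\;e^{e_0}\vac .
\end{equation}
At each order in $q$ and $1/\mu$, the product over boxes is a polynomial in $\nu'$ and the $P_m$. Using (\ref{comm}) to move all $f_j$ and $P_m$ to the right, we find that the corresponding coefficient of $\tau$ is a polynomial in $x,\nu',\sigma_2,\sigma_3$. Since $\nu'=-\sigma_3x'$, the coefficient $\tau_{ij}$ is divisible by $\sigma_3^j$. The symmetry $\tau_{ij}=\tau_{ji}$ then gives the first part of (\ref{orders}).

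For the second part, set $\sigma_3=0$ at fixed $x$ and $\nu'$. Equation (\ref{psi}) becomes
\begin{equation}
\sum_{j\ge0}\frac{\psi_j}{u^{j+1}}=\frac xu+\sum_\Box\frac2{(u-\chi_\Box)^3+\sigma_2(u-\chi_\Box)},
\end{equation}
so the $P_m$ are now linear in the $\psi_j$. For $x=ng$, with $n$ a positive integer, we can evaluate (\ref{tauop}) using $n$ bosons at $h_1=0$. There $H$ is a sum of $n$ independent copies. The same is then true of $e_j$, $f_j$, $\psi_j$ and $P_m$. The product over boxes is
\begin{equation}
(\nu'/\mu)^{P_0}\exp\sum_{m\ge1}\frac{P_m}m\big(\mu^{-m}-\nu'^{-m}\big),
\end{equation}
so (\ref{tauop}) is the $n$-th power of its value for one boson. By polynomiality in $x$, we have $\tau=e^{xG(\nu')}$ at $\sigma_3=0$. Here $G(0)=0$, because $\tau=1$ at $\nu'=0$. The coefficient of $x^2\nu'^2$ is thus half the square of the coefficient of $x\nu'$. This is the second part of (\ref{orders}).

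Finally, we pass from series in $1/\mu$ to fixed $\mu$. Multiply $Z_s/\kappa$ by $\prod(\mu-\chi)$, where $\chi$ runs over the distinct nonzero contents that occur with $s$ boxes. By section 3.3, the result is a polynomial in $\mu$. Its coefficients can be read off from the expansion in $1/\mu$, so they are polynomials in $\sigma_2,\sigma_3$. Hence $Z_s/\kappa$ is regular at $h_1=0$ for non-integer $\mu$. Its Taylor coefficients in $h_1$ are rational functions of $\mu$, and are determined by their expansions in $1/\mu$. The same is evident for the sums (\ref{K}). This justifies the use of (\ref{log}) at fixed $\mu$.

\subsection{The sum over hooks}

Let $m=s-1\ge1$, $X=m-\mu/\alpha$ and $Y=m+\mu/\beta$, and write $X^{\underline\ell}=X(X-1)\cdots(X-\ell+1)$. Putting (\ref{K}) over a common denominator gives
\begin{equation}
\begin{aligned}
K_s\prod_{n=1}^{m}(n\alpha-\mu)(n\beta+\mu)
&=\sum_{a+\ell=m}\frac{(\alpha/\beta)^{\ell-a}\,X^{\underline\ell}\,Y^{\underline a}}{a!\,\ell!\,\big((a+1)\alpha+\ell\beta\big)\big(a\alpha+(\ell+1)\beta\big)}\\
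&=\frac1{s^2\,m!}\sum_{a+\ell=m}\binom ma X^{\underline\ell}\,Y^{\underline a}\Big[1-h_1\frac{s+1}s(\ell-a)\Big]+O(h_1^2).
\end{aligned}
\end{equation}
Vandermonde's identity gives
\begin{equation}
\sum_{a+\ell=m}\binom maX^{\underline\ell}\,Y^{\underline a}=(X+Y)^{\underline m},\qquad
\sum_{a+\ell=m}\binom ma(\ell-a)X^{\underline\ell}\,Y^{\underline a}=m\,\frac{X-Y}{X+Y}\,(X+Y)^{\underline m}.
\end{equation}
Up to terms of order $h_1^2$, we have $X-Y=-2\mu$ and $X+Y=2m-h_1\mu$, so that
\begin{equation}
(X+Y)^{\underline m}=\frac{(2m)!}{m!}\Big(1-h_1\mu\sum_{n=m+1}^{2m}\frac1n\Big)+O(h_1^2).
\end{equation}
Combining these formulae yields (\ref{Kexp}).

\section{The spins up to six}

The poles of $Z_s/\kappa$ at $\mu=nh_I$ are absorbed in (\ref{R}). For $s\le6$, the other boxes that can occur are the permutations of $(0,1,1)$, when $s\ge4$, and of $(0,2,1)$, when $s=6$. Their contents are the zeros of
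\begin{equation}
E=\prod_I(\mu+h_I)=\sigma_3(\hat c+1),\qquad
F=\prod_{I\ne I'}(\mu-h_I+h_{I'})=\frac{\sigma_3^3}{\mu^3}\big(4\hat c^3+3\xi(\hat c^2-9)\big),
\end{equation}
where $\hat c=\mu(\mu^2+\sigma_2)/\sigma_3$ and $\xi=-\mu^3/\sigma_3$. By Appendix B.1, the quantities $\mu R_2$, $\mu^2R_3$, $\mu^3ER_4$, $\mu^4ER_5$ and $\mu^5EFR_6$ are homogeneous polynomials in $\mu,\sigma_2,\sigma_3$, of degrees $1,2,6,7,14$.

The expressions (\ref{Rlow}) and (\ref{R6}) have the same form. Using $\hat c\simeq N(1-\lambda^2)$ and $\xi\simeq N\lambda^2$, one sees that they agree with (\ref{rho}) through first order in $h_1$. The difference between each of them and the true $R_s$ therefore has a numerator divisible by $\sigma_3^2$. This settles $s=2,3$.

For $s=6$ we also compare residues at $\mu=2h_2+h_3=2\alpha-\beta$. Only the $3\times2$ rectangle $Y$ in the plane $n_1=0$ has this pole. By (\ref{change}), its contribution to $Z_6/\kappa$ is
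\begin{equation}
\frac{m_{h_1}(Y)}{g}\prod_{\Box\in Y'}\frac{\chi_\Box^2}{(\chi_\Box-h_1)(\chi_\Box-\mu)},
\end{equation}
where $\chi_\Box=\alpha,\,2\alpha,\,-\beta,\,\alpha-\beta,\,2\alpha-\beta$. From (\ref{jack}),
\begin{equation}
\frac{6!^2}{m_{h_1}(Y)}=24\alpha^3\beta^2(\alpha+\beta)^3(2\alpha+\beta)^2(3\alpha+\beta)(\alpha+2\beta).
\end{equation}
Dividing by the prefactor in (\ref{R}), we get
\begin{equation}
\Res_{\mu=2\alpha-\beta}R_6=-\frac{\alpha\beta(\alpha-\beta)(2\alpha+3\beta)(4\alpha-3\beta)(5\alpha-4\beta)(6\alpha-5\beta)(7\alpha-6\beta)}{21\,(2\alpha-\beta)^4(\alpha+\beta)(3\alpha-\beta)(\alpha-2\beta)} .
\end{equation}
At this point $\hat c=3\mu/\beta$ and $\xi=-4\hat c^3/(3(\hat c^2-9))$. The numerator of the fraction in (\ref{R6}) reduces to
\begin{equation}
-\frac{4(\hat c+12)(\hat c-2)(2\hat c-3)(5\hat c-9)(7\hat c-15)}{3(\hat c^2-9)},
\end{equation}
while $E\,\partial_\mu F=36\mu\alpha^2(\alpha-\beta)^2(\alpha+\beta)(3\alpha-\beta)(\alpha-2\beta)$. These give the same residue. By symmetry in the $h_I$, the residues agree at all six zeros of $F$.

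Counting degrees, the remaining difference for $s=4,5,6$ must be of the form
\begin{equation}\label{amb}
\frac{\sigma_3^2\,(d_1\mu^2+d_2\sigma_2)}{\mu^5E},
\end{equation}
with constants $d_1,d_2$. Now let $k\to\infty$ at fixed $N\ge6$, that is, $h_1\to0$ with $\mu=Nh_1$. By Appendix A, we can choose a basis of words whose Gram matrix remains nondegenerate in this limit. The values of $\varphi_s$ on the words are constants, so $Z_s$ and $R_s$ stay finite. The expressions (\ref{Rlow}) and (\ref{R6}) also stay finite, whereas (\ref{amb}) diverges unless $d_1=d_2=0$. This establishes (\ref{Rlow}) and (\ref{R6}).

\begin{thebibliography}{99}

\bibitem{GG} M.~R.~Gaberdiel and R.~Gopakumar, ``An $AdS_3$ dual for minimal model CFTs,'' arXiv:1011.2986.

\bibitem{PV} S.~F.~Prokushkin and M.~A.~Vasiliev, ``Higher spin gauge interactions for massive matter fields in 3D AdS space-time,'' hep-th/9806236.

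\bibitem{CY} C.-M.~Chang and X.~Yin, ``Higher spin gravity with matter in $AdS_3$ and its CFT dual,'' arXiv:1106.2580.

\bibitem{AKP} M.~Ammon, P.~Kraus and E.~Perlmutter, ``Scalar fields and three-point functions in $D=3$ higher spin gravity,'' arXiv:1111.3926.

\bibitem{Ahn} C.~Ahn, ``The coset spin-4 Casimir operator and its three-point functions with scalars,'' arXiv:1111.0091.

\bibitem{AK} C.~Ahn and H.~Kim, ``Spin-5 Casimir operator and its three-point functions with two scalars,'' arXiv:1308.1726.

\bibitem{triality} M.~R.~Gaberdiel and R.~Gopakumar, ``Triality in minimal model holography,'' arXiv:1205.2472.

\bibitem{HU} Y.~Hikida and T.~Uetoko, ``Three point functions in higher spin $AdS_3$ holography with $1/N$ corrections,'' arXiv:1708.02017.

\bibitem{PR} K.~Papadodimas and S.~Raju, ``Correlation functions in holographic minimal models,'' arXiv:1108.3077.

\bibitem{GZ} D.~Gaiotto and K.~Zeng, ``Interface minimal model holography and topological string theory,'' arXiv:2603.08783.

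\bibitem{SPO} F.~Aprile et al., ``Single particle operators and their correlators in free ${\cal N}=4$ SYM,'' arXiv:2007.09395.

\bibitem{ACL} T.~Arakawa, T.~Creutzig and A.~R.~Linshaw, ``W-algebras as coset vertex algebras,'' arXiv:1801.03822.

\bibitem{BS} P.~Bouwknegt and K.~Schoutens, ``W symmetry in conformal field theory,'' hep-th/9210010.

\bibitem{FJMM} B.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin, ``Quantum toroidal $\mathfrak{gl}_1$ algebra: plane partitions,'' arXiv:1110.5310.

\bibitem{Tsym} A.~Tsymbaliuk, ``The affine Yangian of $\mathfrak{gl}_1$ revisited,'' arXiv:1404.5240.

\bibitem{Pro} T.~Proch\'azka, ``W-symmetry, topological vertex and affine Yangian,'' arXiv:1512.07178.

\bibitem{SV} O.~Schiffmann and E.~Vasserot, ``Cherednik algebras, W-algebras and the equivariant cohomology of the moduli space of instantons on $\mathbb A^2$,'' arXiv:1202.2756.

\bibitem{MO} D.~Maulik and A.~Okounkov, ``Quantum groups and quantum cohomology,'' arXiv:1211.1287.

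\bibitem{GGLP} M.~R.~Gaberdiel, R.~Gopakumar, W.~Li and C.~Peng, ``Higher spins and Yangian symmetries,'' arXiv:1702.05100.

\bibitem{Stanley} R.~P.~Stanley, ``Some combinatorial properties of Jack symmetric functions,'' Adv.\ Math.\ {\bf 77} (1989) 76.

\bibitem{Brown} T.~W.~Brown, ``Half-BPS $SU(N)$ correlators in ${\cal N}=4$ SYM,'' hep-th/0703202.

\bibitem{AMOS} H.~Awata, Y.~Matsuo, S.~Odake and J.~Shiraishi, ``Excited states of Calogero--Sutherland model and singular vectors of the $W_N$ algebra,'' hep-th/9503043.

\bibitem{EPSS} B.~Estienne, V.~Pasquier, R.~Santachiara and D.~Serban, ``Conformal blocks in Virasoro and W theories: duality and the Calogero--Sutherland model,'' arXiv:1110.1101.

\bibitem{HU2} Y.~Hikida and T.~Uetoko, ``Correlators in higher spin $AdS_3$ holography from Wilson lines with loop corrections,'' arXiv:1708.08657.

\bibitem{FKRW} E.~Frenkel, V.~Kac, A.~Radul and W.~Wang, ``$W_{1+\infty}$ and $W(\mathfrak{gl}_N)$ with central charge $N$,'' hep-th/9405121.

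\end{thebibliography}

\end{document}
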